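\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{remark}
\newtheorem{Ex}[Lem]{Example}
\numberwithin{equation}{section}

\title{Growth and second differences of digitaddition sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A digitaddition sequence is an orbit of the map $n \mapsto n+s(n)$, where $s$ is the sum of digits in base~$b$.
We show that the second differences of any such sequence contain, infinitely often, every finite word of integers that the congruences modulo $b-1$ allow; in base~$2$, every word occurs.
We also find the maximal order of the second differences and the second term in the asymptotic expansion of the sequence.
This answers, for every base and every initial value, three questions raised by Stolarsky in 1976.
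The results on second differences rest on a bottleneck that forces orbits to merge.
The same bottleneck shows that at most $(\log^* N)^{o(1)}$ pairwise disjoint sequences start below~$N$.
\end{abstract}

\maketitle

\section{Introduction}

In booklets published in the 1950s and 1960s, Kaprekar studied the operation of adding to a number the sum of its digits, which he called \emph{digitaddition}; see for example~\cite{Kap59}.
Repeating it gives sequences such as
\[
1,\ 2,\ 4,\ 8,\ 16,\ 23,\ 28,\ 38,\ 49,\ 62,\ 70,\ 77,\ 91,\ 101,\ \ldots\,.
\]
Gardner's column~\cite{Gar75} made these sequences widely known in 1975.

In 1976, Stolarsky~\cite{Sto76} considered digitaddition sequences $y_1<y_2<\cdots$ in base~$2$ and proved that
\[
y_m=\frac m2\log_2 m+O\big(m\sqrt{\log m\,\log\log m}\,\big)\,.
\]
He noted that the second differences $y_{m+2}-2y_{m+1}+y_m$ are unbounded below, since the digit sum collapses whenever a power of~$2$ is passed.
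He then asked three questions, which we paraphrase.
\begin{enumerate}
\item Is the error term in the formula above, divided by~$m$, unbounded?
\item Are the second differences unbounded above?
\item Do the second differences take every integer value infinitely often?
\end{enumerate}
He also asked whether the answers depend on~$y_1$.

Later work has mostly dealt with a single application of the map.
In 1982, Zannier~\cite{Zan82} showed that the binary \emph{self numbers}, those outside of its image, have a positive density.
Recently, Alekseyev and Sloane~\cite{AS} studied the least number with a given number of preimages, which grows like a tower of exponentials.
As for the orbits, it has long been expected that any two of them merge unless a congruence keeps them apart.
In base ten, this says that each sequence runs into one of those starting at $1$, $3$ and~$9$, an assertion that appears without proof in~\cite{BIO99}.

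We answer the three questions of Stolarsky affirmatively, for all initial values.
The same holds in every base, once the third question is restricted to the values that the congruences allow.
We do not settle the problem of merging, but we reduce the evident bound $O(\log N)$ for the number of disjoint sequences starting below~$N$ to less than any power of the iterated logarithm of~$N$.
The exact statements are in Section~\ref{s:results}.

\subsection*{Our approach}
The last digits of $y_m$ depend on the whole earlier orbit, and we have no means of predicting them.
We therefore construct stretches of integers in which \emph{all} entering orbits behave as we wish.

On an interval where the leading digits are fixed and have sum~$\sigma$, the map acts on the remaining digits by $x\mapsto x+\sigma+s(x)$.
About $\sigma$ different orbits can enter such an interval.
When $\sigma$ is slightly less than a power of~$b$, we show that they all pass through a set of only $\exp(O((\log\log\sigma)^2))$ points; see Proposition~\ref{p:bottleneck}.

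A copy of this interval can be placed just before a long carry.
The length of the carry is at our disposal, and it determines the value of $\sigma$ afterwards.
A small decrease of $\sigma$ suffices to make any one of the surviving orbits spell out a given word of second differences; see Proposition~\ref{p:steer}.
We then treat the survivors one at a time, in the way that reset words for finite automata are built~\cite{Cer64}.
Because of the bottleneck, the list of survivors is exhausted before $\sigma$ is.

\subsection*{Outline}
Section~\ref{s:notation} fixes notation and Section~\ref{s:results} states the theorems.
The growth of the sequences is treated in Section~\ref{s:growth}, by an argument that is independent of the rest.

In Section~\ref{s:bottleneck}, we construct the bottleneck and deduce both the maximal order of the second differences and the bound for the number of disjoint sequences.
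Section~\ref{s:progression} shows how to adjust the digit sums of several terms of an arithmetic progression separately.
These two ingredients are combined in Section~\ref{s:words}.
The last section lists some problems.

\section{Basic Notions and Notation}\label{s:notation}

\subsection*{Digit sums}
Fix a base $b\ge2$ and put $\beta:=b-1$.
Let $s(n)$ be the sum of the digits of $n\ge0$ in base~$b$.
For $n\ge1$, let $\nu(n)$ be the largest integer $k$ such that $b^k$ divides~$n$.
We use without further mention that
\[
s(n)\equiv n \pmod\beta\,,\qquad s(n+n')\le s(n)+s(n')\,,\qquad s(n)-s(n-1)=1-\beta\,\nu(n)\,,
\]
and that, for $0\le x<b^k$,
\[
s(ab^k+x)=s(a)+s(x)\,,\qquad s(b^k-1-x)=\beta k-s(x)\,.
\]
We write $\|\theta\|$ for the distance from $\theta$ to the nearest integer, $\mathrm e(\theta):=e^{2\pi i\theta}$, and $\log^*N$ for the number of times that $\log$ must be applied to $N$ to reach a value at most~$1$.
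Implied constants may always depend on~$b$.

\subsection*{Digitaddition sequences, admissible words}
A \emph{digitaddition sequence} is a sequence $(y_m)_{m\ge1}$ of positive integers with $y_{m+1}=y_m+s(y_m)$.
Its \emph{second differences} are
\[
d_m:=y_{m+2}-2y_{m+1}+y_m=s(y_{m+1})-s(y_m)\,.
\]
Modulo~$\beta$, we have $y_{m+1}\equiv2y_m$ and $d_m\equiv y_m$.
The residues of $y_m$ therefore eventually run through a cycle $\mathscr C\subseteq\mathbb Z/\beta\mathbb Z$ of the doubling map.
A word $w_1\cdots w_\ell$ of integers is \emph{admissible} for the sequence if
\[
w_1 \bmod\beta\in\mathscr C\qquad\mbox{and}\qquad w_{i+1}\equiv2w_i\pmod\beta\quad(1\le i<\ell)\,.
\]
For $b=2$, all words are admissible.
For $b=10$, the possible cycles are $\{0\}$, $\{3,6\}$ and $\{1,2,4,8,7,5\}$.

\subsection*{Shifted maps}
For integers $\sigma,x\ge0$, let
\[
f_\sigma(x):=x+\sigma+s(x)\,.
\]
Digitaddition sequences are thus orbits of~$f_0$, and
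\begin{equation}\label{e:shift}
f_\sigma(ab^k+x)=ab^k+f_{\sigma+s(a)}(x)\qquad(0\le x<b^k)\,.
\end{equation}
The \emph{steps} of an $f_\sigma$-orbit $x_0,x_1,\ldots$ are the numbers $x_{h+1}-x_h$, and its second differences are the numbers $s(x_{h+1})-s(x_h)$.
They satisfy
\begin{equation}\label{e:cong}
s(x_{h+1})-s(x_h)\equiv x_{h+1}-x_h\equiv x_h+\sigma\equiv2^h(x_0+\sigma)\pmod\beta\,.
\end{equation}

For $\sigma,k\ge1$, let $M(\sigma,k)$ be the least multiple of $b^k$ with digit sum~$\sigma$.
It has $k+\lceil\sigma/\beta\rceil$ digits, and all smaller integers have digit sum less than $\sigma+\beta k$.
Hence every digitaddition sequence with $y_1\le M(\sigma,k)$ has a term
\begin{equation}\label{e:entry}
M(\sigma,k)+x\qquad\mbox{with}\quad0\le x<\sigma+\beta k\,.
\end{equation}
By~\eqref{e:shift}, it then follows the $f_\sigma$-orbit of~$x$ for as long as this stays below~$b^k$.

\section{Results}\label{s:results}

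In the first three theorems, $(y_m)$ is an arbitrary digitaddition sequence in an arbitrary base $b\ge2$.
They correspond, in order, to the three questions of the introduction.

\begin{Thm}\label{t:growth}
As $m\to\infty$, we have
\[
y_m=\frac{b-1}2\,m\,\big(\log_bm+\log_b\log m+O(\log\log\log m)\big)\,.
\]
\end{Thm}

The error in Stolarsky's formula is thus asymptotic to $\frac m2\log_2\log m$.
The proof is in Section~\ref{s:growth}.

The next theorem, proved in Section~\ref{s:bottleneck}, says how far upwards the second differences reach.

\begin{Thm}\label{t:limsup}
We have
\[
\limsup_{m\to\infty}\frac{d_m}{\log_b\log m}=b-1\,.
\]
\end{Thm}

Our main theorem concerns whole words of second differences.
It is proved in Section~\ref{s:words}.

\begin{Thm}\label{t:words}
A finite word $w_1\cdots w_\ell$ of integers equals $d_{m+1}\cdots d_{m+\ell}$ for infinitely many~$m$ if and only if it is admissible.
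In particular, if $b=2$, then every finite word of integers occurs infinitely often.
\end{Thm}

\begin{Cor}\label{c:residues}
If $q$ is coprime to $b-1$, then every finite word over $\mathbb Z/q\mathbb Z$ occurs infinitely often in $(y_m\bmod q)_{m\ge1}$.
\end{Cor}

\begin{Ex}
The second differences of the decimal sequence $1,2,4,8,16,23,\ldots$ begin with $1,2,4,-1,-2,5,1,2,-5,-1,7$.
By Theorem~\ref{t:words}, each integer not divisible by~$3$ occurs among them infinitely often.
By Corollary~\ref{c:residues}, each string of digits is the ending of infinitely many terms.
The decimal sequence starting at~$9$, like every binary sequence, contains arbitrarily long runs of consecutive terms in arithmetic progression.
\end{Ex}

Two digitaddition sequences are either disjoint or agree from some term on.
Let $R_b(N)$ be the largest number of pairwise disjoint ones with initial values in $[1,N]$.
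The following bound is proved in Section~\ref{s:bottleneck}.

\begin{Thm}\label{t:tails}
There is a constant $C$, depending only on~$b$, such that
\[
R_b(N)\le\exp\big(C\,(\log\log\log^*N)^2\big)
\]
for all sufficiently large~$N$.
\end{Thm}

\section{Growth of the sequences}\label{s:growth}

We count the terms below a large integer~$N$.
In this section, let
\[
\lambda:=\lfloor\log_bN\rfloor\,,\qquad k:=\lceil4\log_b\lambda\rceil\,,\qquad g:=\lceil10\log_bk\rceil\,,
\]
and assume that $y_1<b^k$.
A \emph{cell} is an interval $[ab^k,(a+1)b^k)$ contained in $[0,N)$, and its \emph{level} is~$s(a)$.
Call $\sigma$ \emph{resonant} if $\|q\sigma/b^g\|<k^5/b^g$ for some integer $q$ with $1\le q\le k$.
The resonant integers fill $O(k^7)$ residue classes modulo~$b^g$.

\begin{Lem}\label{l:cell}
A cell of level $\sigma\ge\beta\lambda/4$ contains $(b^k+O(\lambda))/(\sigma+\bar s)$ terms of the sequence, for some $\bar s\in[0,\beta k]$.
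If $\sigma$ is not resonant, then $\bar s=\beta k/2+O(\log k)$.
\end{Lem}

\begin{proof}
Let the terms in the cell be $ab^k+x_t$, $1\le t\le H$, and let $\bar s$ be the mean of the~$s(x_t)$.
All steps taken below $N$ are $O(\lambda)$.
Thus $H\gg b^k/\lambda\ge\lambda^3$, and adding up the steps gives $H(\sigma+\bar s)=b^k+O(\lambda)$.

Suppose that $\sigma$ is not resonant.
For $g\le i\le k-g$ and $1\le q\le k$, put
\[
S_q:=\frac1H\sum_{t=1}^H\mathrm e(qx_t/b^i)\,.
\]
Since $x_{t+1}=x_t+\sigma+O(k)$, shifting the index of summation by one yields
\[
|S_q|\,\|q\sigma/b^i\|\ll\frac1H+\frac{qk}{b^i}\,.
\]
If $b^i\le H$, then $\|q\sigma/b^i\|\ge k^5/b^i$ gives $S_q\ll k^{-3}$.
If $b^i>H$, then $\|q\sigma/b^i\|=q\sigma/b^i$, and
\[
S_q\ll\frac{b^i}{H\sigma}+\frac k\sigma\ll b^{-g}+\frac k\lambda\ll k^{-3}\,.
\]
By the Erd\H os--Tur\'an inequality \cite[Chapter~2, Theorem~2.5]{KN74}, the discrepancy modulo~$1$ of the points $x_t/b^i$ is
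\[
\ll\frac1k+\sum_{q=1}^k\frac{|S_q|}q\ll\frac1k\,.
\]
The digit of $x_t$ at position $i-1$ therefore has mean $\beta/2+O(1/k)$.
The remaining positions, of which there are fewer than~$2g$, contribute $O(\log k)$ to~$\bar s$.
\end{proof}

\begin{Lem}\label{l:interval}
Let $\lambda-k\le n\le\lambda$.
An interval $[cb^n,(c+1)b^n)\subseteq[0,N)$ contains
\[
\frac{2b^n}{\beta\lambda}\Big(1+O\Big(\frac{\log k+\lambda-n}\lambda\Big)\Big)
\]
terms of the sequence.
\end{Lem}

\begin{proof}
Choose a cell of the interval uniformly at random.
Its level $\sigma$ is the sum of $s(c)\le\beta(\lambda-n+1)$ and of $n-k$ independent uniform digits.
By Hoeffding's inequality, the probability of $\sigma<\beta\lambda/4$ is exponentially small in~$\lambda$.
A cell contains at most $b^k$ terms, so these cells can be neglected.

The characteristic function of a uniform digit at $\theta$ has modulus at most $1-c_0\|\theta\|^2$, where $c_0>0$ depends only on~$b$.
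As $b^g$ is bounded by a power of $\log\lambda$, Fourier inversion shows that $\sigma$ lies in any given class modulo $b^g$ with probability at most $2b^{-g}$.
Hence $\sigma$ is resonant with probability $O(k^{-3})$.

By Lemma~\ref{l:cell}, the quantity $\eta:=\sigma+\bar s-\beta\lambda/2$ thus has mean $O(\log k+\lambda-n)$ and mean square $O(\lambda)$.
It remains to average
\[
\frac1{\sigma+\bar s}=\frac2{\beta\lambda}-\frac{4\eta}{\beta^2\lambda^2}+O\Big(\frac{\eta^2}{\lambda^3}\Big)\,.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:growth}}]
The digits of $N$ decompose $[0,N)$ into at most $\beta$ intervals as in Lemma~\ref{l:interval} for each~$n$, and a remainder of length less than $b^{\lambda-k}\le N/\lambda^4$.
Summing gives
\[
\#\{m\mid y_m<N\}=\frac{2N}{\beta\log_bN}\Big(1+O\Big(\frac{\log\log\log N}{\log N}\Big)\Big)\,.
\]
Taking $N=y_m$, we obtain $y_m=\frac\beta2\,m\,\big(\log_by_m+O(\log\log\log y_m)\big)$.
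In particular, $\log_by_m=\log_bm+\log_b\log m+O(1)$, and the theorem follows.
\end{proof}

\section{A bottleneck for the orbits}\label{s:bottleneck}

Here and in Section~\ref{s:words}, $j$ is a large integer, $r$ is the least integer with $b^r\ge j^2$, and
\[
B:=b^j\,,\qquad Y:=b^r\,,\qquad u:=\beta r+1\,,\qquad\sigma_0:=B-\beta j-u\,,\qquad k_0:=2j+1\,.
\]
Thus $s(p)\le u-1$ for $0\le p<Y$.
Since $j$ is large, we also have $\beta j+u<Y$ and $\sigma_0+\beta(k_0+1)<2B$.

The steps of $f_{\sigma_0}$ on $[0,b^{k_0})$ are close to~$B$, so an orbit drifts slowly modulo~$B$.
We show that the drift carries every orbit to the neighborhood of a multiple of~$B$, and that the orbit has few occasions to get away again.

\begin{Lem}\label{l:drift}
Every $f_{\sigma_0}$-orbit starting in $[0,2B)$ has a term $aB+p$ with $0\le a\le B$ and $0\le p<Y$.
\end{Lem}

\begin{proof}
Write a term as $tB+(B-1-z)$ with $0\le z<B$.
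The next term is then
\[
(t+1)B+(B-1-z')\,,\qquad\mbox{where}\quad z'=z+u+s(z)-s(t)\,.
\]
The first term has $t\le1$, and so it satisfies $z>t-Y$.
We claim that
\[
t-Y<z<B-Y\qquad\mbox{implies}\qquad t+1-Y<z'\quad\mbox{and}\quad0\le z'<B\,.
\]
Indeed, the hypothesis gives $t<B$, thus $s(t)\le\beta j$.
If $z\ge t$, then $z'\ge t+u-\beta j>t+1-Y$.
If $z<t$, then $s(t)\le s(z)+s(t-z)\le s(z)+u-1$, whence $z'\ge z+1>t+1-Y$.
This also shows that $z'\ge0$ when $t\ge Y$.
When $t<Y$, we have $s(t)<u$, thus $z'>z\ge0$.
Finally, $z'<B-Y+u+\beta j<B$.

Hence $t$ increases by one at each step, and stays below~$B$, for as long as $z<B-Y$.
There is therefore a term with $z\ge B-Y$ and $t\le B$.
\end{proof}

\begin{Lem}\label{l:wall}
Let $n=aB+p\ge0$ with $0\le a\le B+Y$ and $-Y\le p<Y$, and write $f_{\sigma_0}(n)=(a+1)B+p'$.
\begin{enumerate}
\item If $p\ge0$, then $-Y\le p'<p$.
\item If $p<0$ and $s(a-1)\ge2u$, then $p<p'<Y$.
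\end{enumerate}
\end{Lem}

\begin{proof}
All integers in $[0,B+Y]$ have digit sum at most~$\beta j$.
If $p\ge0$, then
\[
p'=p-\beta j-u+s(a)+s(p)\in[-\beta j-u,\,p-1]\,.
\]
If $p<0$, then $s(n)=s(a-1)+\beta j-s(-1-p)$, thus
\[
p'=p-u+s(a-1)-s(-1-p)\,.
\]
This is less than $\beta j$, and it is at least $p+1$ when $s(a-1)\ge2u$.
\end{proof}

\begin{Prop}\label{p:bottleneck}
There is a set $Z\subset[0,b^{k_0})$, with $\#Z\le\exp(O(\log^2j))$, that meets every $f_{\sigma_0}$-orbit starting in $[0,2B)$.
\end{Prop}

\begin{proof}
Let
\[
Z:=\{aB+p\mid1\le a\le B+1,\ s(a-1)<2u,\ -Y\le p<Y\}\,.
\]
Start from the term given by Lemma~\ref{l:drift}.
By Lemma~\ref{l:wall}, until the orbit meets~$Z$, it keeps the form $aB+p$ with $-Y\le p<Y$, and $a$ increases by one at each step.
Since $s(B)=1$, it meets $Z$ at the latest when $a=B+1$.

An integer in $[0,B]$ with digit sum less than $2u$ is a sum of $2u$ elements of $\{0,1,b,\ldots,b^j\}$.
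Hence $\#Z\le2Y(j+2)^{2u}$, where $Y=O(j^2)$ and $u=O(\log j)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:limsup}}]
Subadditivity and Theorem~\ref{t:growth} give
\[
d_m\le s(s(y_m))\le\beta\log_b\log m+O(1)\,.
\]

For the lower bound, let $M=M(\sigma_0,k_0)$ with $j$ large.
By~\eqref{e:entry}, the sequence follows, in $[M,M+b^{k_0})$, an $f_{\sigma_0}$-orbit starting in $[0,2B)$.
Lemma~\ref{l:drift} and at most $Y$ applications of Lemma~\ref{l:wall}(1) provide consecutive terms $aB+p$ and $(a+1)B+p'$ of this orbit with $-Y\le p'<0\le p<Y$ and $a\le B+Y$.
Both are less than~$b^{k_0}$.
For the corresponding index~$m$, we have
\[
d_m=\big(s(a)+\beta j-s(-1-p')\big)-\big(s(a)+s(p)\big)\ge\beta j-2u\,.
\]
The number of digits of $y_m$ is of order~$B$, thus $\log_b\log m=j+O(1)$ by Theorem~\ref{t:growth}.
Now let $j\to\infty$.
\end{proof}

To bound $R_b(N)$, we need a copy of $Z$ that lies beyond $N$ and that no orbit jumps over.
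We place it after a sum of powers of $b$ whose exponents form a tower; numbers of a similar shape occur in~\cite{AS}.

\begin{proof}[\textbf{Proof of Theorem~\ref{t:tails}}]
Let $H:=\lfloor B/4\rfloor$, let $M_0:=M(\sigma_0-H,k_0)$, and let $K_1$ be the number of digits of~$M_0$.
Then $H+\beta K_1\le\sigma_0+\beta(k_0+1)<2B$.
Set
\[
K_{i+1}:=\lfloor b^{K_i}/\beta\rfloor\qquad\mbox{and}\qquad M:=M_0+\sum_{i=1}^Hb^{K_i}\,.
\]
The $K_i$ increase, so $M$ is a multiple of $b^{k_0}$ with $s(M)=\sigma_0$.

We claim that $n+s(n)<M+2B$ for all $n<M$.
Consider the highest position at which the digits of $n$ and $M$ differ; the digit of $M$ is nonzero there.
If this position is $K_i$ with $i\ge2$, then $s(n)\le H+\beta K_i$ and $M-n>b^{K_{i-1}}\ge\beta K_i$, thus $n+s(n)<M+H$.
Otherwise the position is at most~$K_1$, and $s(n)\le H+\beta K_1<2B$.

By the claim, \eqref{e:shift} and Proposition~\ref{p:bottleneck}, every digitaddition sequence starting in $[1,M]$ meets $M+Z$.
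Hence $R_b(M)\le\exp(O(\log^2j))$.
As $K_{i+2}\ge e^{K_i}$, we have $\log^*M\gg B$.
We can therefore achieve $M\ge N$ with $j=O(\log\log^*N)$.
\end{proof}

\section{Digit sums along an arithmetic progression}\label{s:progression}

We now vary the difference of an arithmetic progression with a given initial term~$X$, in order to adjust the digit sums of its first terms.
The joint distribution of the digit sums of several multiples of an integer was studied by Schmidt~\cite{Sch83}.
What we need is an exact statement that is uniform in~$X$.
The terms cannot all be adjusted separately: for $X=0$, the terms of index $h$ and $bh$ always have equal digit sums.
We therefore work with a well chosen window of indices.

For an integer $i\ge1$, let $i^*$ be its largest divisor that is coprime to~$b$.
Given $L\ge1$, fix a prime $P>2L+b$ such that
\[
i^*>L^2\qquad\mbox{for}\quad P<i\le T:=P+L\,.
\]
Such primes exist, because only $(\log x)^{O(1)}$ integers $i\le x$ have $i^*\le L^2$.
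Next fix $g$ and $K$ with
\[
b^g>11\,T^3\qquad\mbox{and}\qquad b^K\ge T^2\,(b^{g+T+2}+2)\,.
\]
Implied constants may now depend on~$L$.
Let $\mathbf e_1,\ldots,\mathbf e_T$ be the standard basis of~$\mathbb Z^T$.

\begin{Prop}\label{p:adjust}
There is a constant $c>0$ such that the following holds for all large~$n$.
Let $X,A\ge0$ be integers with $b^{2nK}\mid A$, and set
\[
\mathbf s(Q):=\big(s(X+h(A+Q))\big)_{1\le h\le T}\qquad(0\le Q<b^{2nK})\,.
\]
Then there are $Q_0\in[0,b^{2nK})$ and vectors $\gamma_P,\ldots,\gamma_T\in(\beta\mathbb Z)^T$, with entries of size $O(1)$, that have the following properties.
\begin{enumerate}
\item For $1\le h\le T$, the lowest $2nK$ digits of $X+h(A+Q_0)$ have sum $\beta nK+O(n^{2/3})$.
\item We have $\gamma_P=\beta\mathbf e_P$.
For $P<i\le T$, the vectors $\gamma_i$ and $\beta\mathbf e_i$ agree in the coordinates $P+1,\ldots,T$.
\item For all integers $z_P,\ldots,z_T$ with $|z_i|\le cn$, there is some $Q\in[0,b^{2nK})$ with
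\[
Q\equiv Q_0\pmod\beta\qquad\mbox{and}\qquad\mathbf s(Q)=\mathbf s(Q_0)+\sum_{i=P}^Tz_i\gamma_i\,.
\]
\end{enumerate}
\end{Prop}

We compute $X+h(A+Q)$ in base~$b^K$, and refer to the digits in this base as \emph{blocks}.
The carry from one block to the next lies in $[0,h]$.
The first lemma provides blocks of $Q$ that can be changed without affecting any carry.

\begin{Lem}\label{l:safe}
For each $\xi\in[0,b^K)$, there is an interval $J(\xi)\subset[0,b^K)$ of more than $b^{g+T+2}$ integers such that, for each $1\le h\le T$, the value of $\lfloor(\xi+\kappa+h\rho)/b^K\rfloor$ is the same for all $\rho\in J(\xi)$ and $0\le\kappa\le h$.
\end{Lem}

\begin{proof}
As $\rho$ runs through $[0,b^K)$, the value of $\lfloor(\xi+h\rho)/b^K\rfloor$ changes at most $h$ times.
All $T$ of these functions are therefore constant on some interval of at least $b^K/T^2$ integers.
Remove the last element of this interval, and note that $\xi+\kappa+h\rho$ lies between $\xi+h\rho$ and $\xi+h(\rho+1)$.
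\end{proof}

For the next two lemmas, let $\xi$ and $a_1,\ldots,a_T$ be integers such that $a_h\equiv\xi+\kappa_h\pmod{b^K}$ with $0\le\kappa_h\le h$.
Put
\[
I_h(\rho):=(a_h+h\rho,\ a_h+h\rho+h]\cap\mathbb Z\,.
\]
Given $i$ with $P\le i\le T$ and an integer~$t$, let $\rho_i(t)$ be the integer $\rho$ for which $tb^g\in I_i(\rho)$.
Then $\rho_i(t+i)=\rho_i(t)+b^g$.
Say that an index $h\in[1,T]$, $h\ne i$, is \emph{tied} to $(i,t)$ if $I_h(\rho_i(t))$ also contains a multiple of~$b^g$.
This depends only on the class of $t$ modulo~$i$.

\begin{Lem}\label{l:ties}
There is an integer $t$ such that no index is tied to $(P,t)$.
For $P<i\le T$, there is a multiple $t$ of $i/i^*$ such that no index $h>P$ is tied to $(i,t)$.
\end{Lem}

\begin{proof}
Suppose that $tb^g\in I_i(\rho)$ and $t'b^g\in I_h(\rho)$.
Eliminating $\rho$ gives
\begin{equation}\label{e:tie}
\big|(it'-ht)\,b^g-(ia_h-ha_i)\big|<T^2\,.
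\end{equation}
This determines $it'-ht$, and thus $ht$ modulo~$i$.
Hence the integers $t$ for which $h$ is tied to $(i,t)$ lie in at most $\gcd(h,i^*)$ classes modulo~$i^*$.

If $i>P$ and $h>P$, then $\gcd(h,i^*)\le|i-h|<L$.
These $h$ exclude fewer than $L^2<i^*$ classes in all.
Every class modulo $i^*$ contains multiples of $i/i^*$, which proves the second statement.

Let $i=P$.
Then $i^*=P$, and each $h\ne P$ excludes at most one class, since $T<2P$.
If no two consecutive indices below $P$ both exclude a class, then at most $(P-1)/2+L<P$ classes are excluded, and we are done.

Suppose instead that two consecutive indices both exclude a class.
By~\eqref{e:tie}, any $h$ that excludes a class satisfies $\|(P-h)\xi/b^g\|\le2T^2/b^g$.
Subtracting, we find that $\|\xi/b^g\|\le4T^2/b^g$.
There are thus integers $c_h$ with $|a_h-c_hb^g|\le5T^2$ for all~$h$.
Now \eqref{e:tie} implies that
\[
\big|P(t'-c_h)-h(t-c_P)\big|\,b^g\le11\,T^3<b^g\,,
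\]
so that $P$ divides $h(t-c_P)$.
Only the class of $c_P$ is excluded in this case.
\end{proof}

\begin{Lem}\label{l:moves}
Let $J$ be an interval of more than $b^{g+T+2}$ integers on which all $a_h+h\rho$ are nonnegative, and set
\[
\Delta(\rho):=\big(s(a_h+h\rho+h)-s(a_h+h\rho)\big)_{1\le h\le T}\,.
\]
For each $P\le i\le T$, there are $\rho,\rho'$ with $\rho,\rho+1,\rho',\rho'+1\in J$ such that $\gamma_i:=\Delta(\rho)-\Delta(\rho')$ lies in $(\beta\mathbb Z)^T$ and is as in Proposition~\ref{p:adjust}(2).
\end{Lem}

\begin{proof}
The coordinate of index $h$ of $\Delta(\rho)$ is $h-\beta\sum_{x\in I_h(\rho)}\nu(x)$.
All differences $\Delta(\rho)-\Delta(\rho')$ therefore lie in $(\beta\mathbb Z)^T$.

Let $t_0$ be the integer given for $i$ by Lemma~\ref{l:ties}.
There are at least $i\,b^{T+2}$ consecutive integers $t$ for which $\rho_i(t)$ and $\rho_i(t)+1$ lie in~$J$.
Among them, choose $t$ and $t'$ with
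\[
t\equiv t'\equiv t_0\pmod{i^*}\,,\qquad t\equiv b^T\pmod{b^{T+2}}\,,\qquad t'\equiv b^{T+1}\pmod{b^{T+2}}\,.
\]
Since $i/i^*$ divides $b^T$ and $t_0$, we have $t\equiv t'\equiv t_0\pmod i$.
Thus $\rho:=\rho_i(t)$ and $\rho':=\rho_i(t')$ are congruent modulo~$b^g$, and $I_h(\rho')$ is a translate of $I_h(\rho)$ by a multiple of~$b^g$.

Such a translation preserves $\nu(x)$ whenever $b^g\nmid x$.
Hence $\gamma_i$ vanishes at each index $h\ne i$ that is not tied to $(i,t_0)$.
The only multiples of $b^g$ in $I_i(\rho)$ and $I_i(\rho')$ are $tb^g$ and $t'b^g$ respectively, and $\nu(t'b^g)=\nu(tb^g)+1$.
The coordinate of index $i$ of $\gamma_i$ is therefore~$\beta$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:adjust}}]
Group the lowest $2n$ block positions into $n$ pairs of neighbors.
There are $\xi',\xi$ such that, in at least $n\,b^{-2K}$ of these pairs, the lower block of $X$ is $\xi'$ and the upper block is~$\xi$.
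Fix $\rho^*\in J(\xi')$, and let $J:=J(\xi)$.
For $\rho\in J$, call one of these pairs a \emph{site of value}~$\rho$ for $Q$ if the lower block of $Q$ there is $\rho^*$ and the upper block is~$\rho$.

By Lemma~\ref{l:safe}, in the computation of $X+h(A+Q)$, the carry $\kappa_h$ into the upper block of a site and the carry $\kappa'_h$ out of it depend only on~$h$.
The resulting upper block is $a_h+h\rho$, where $a_h:=\xi+\kappa_h-\kappa'_hb^K$.
If $\rho,\rho+1\in J$, then raising the value of a site from $\rho$ to $\rho+1$ changes no other block of the result, and so adds $\Delta(\rho)$ to $\mathbf s(Q)$.

Take $\gamma_i=\Delta(\rho)-\Delta(\rho')$ from Lemma~\ref{l:moves}; its entries are at most $2\beta K$ in absolute value.
Raising one site from $\rho$ to $\rho+1$ and lowering another from $\rho'+1$ to $\rho'$ adds $\gamma_i$ to $\mathbf s(Q)$, and preserves $Q$ modulo~$\beta$.
The opposite changes subtract~$\gamma_i$.

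Now choose $Q_0\in[0,b^{2nK})$ uniformly at random.
By Chebyshev's inequality, with probability $1-O(1/n)$ it has at least $n\,b^{-4K}/2$ sites of each value $\rho\in J$.
If $c$ is small enough, then all the changes required for~(3) can be made at distinct sites.

Finally, $X+h(A+Q_0)$ lies in any given class modulo $b^{2nK}$ with probability at most $h\,b^{-2nK}$.
A sum of $2nK$ independent uniform digits differs from $\beta nK$ by more than $n^{2/3}$ with probability $O(n^{-1/3})$.
Hence (1) also holds with probability tending to~$1$, uniformly in $X$ and~$A$.
\end{proof}

\section{Words of second differences}\label{s:words}

We return to the notation $j,B,r,Y,\sigma_0,k_0$ of Section~\ref{s:bottleneck}.
Apart from its last digits, the beginning of an $f_\sigma$-orbit is an arithmetic progression.
This lets us steer one given orbit by a small change of~$\sigma$.

\begin{Prop}\label{p:steer}
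Let $\ell,D\ge1$, and let $P$ be the prime of Section~\ref{s:progression} for $L=\ell+1$.
The following holds for all large~$j$.
Let $0\le x<2B$ and $B/2\le\sigma\le B$, and let $w_1,\ldots,w_\ell$ be integers with $|w_i|\le D$ and $w_i\equiv2^{P+i}(x+\sigma)\pmod\beta$.
Then there is an integer $\sigma'$ with
\[
\sigma'\equiv\sigma\pmod\beta\qquad\mbox{and}\qquad\sigma-3b^{\,j-\sqrt j}\le\sigma'<\sigma
\]
such that the $f_{\sigma'}$-orbit $x=x_0,x_1,\ldots$ satisfies $s(x_{P+i+1})-s(x_{P+i})=w_i$ for $1\le i\le\ell$.
\end{Prop}

\begin{proof}
Implied constants may depend on $\ell$ and~$D$.
Let $n$ be the largest integer with $r+2nK\le j-\sqrt j$.
Write $x=YX+p_0$ with $0\le p_0<Y$, put
\[
A:=b^{2nK}\big(\lfloor\sigma/b^{r+2nK}\rfloor-1\big)\,,
\]
and apply Proposition~\ref{p:adjust}.
We look for $\sigma'$ in the form
\[
\sigma'=Y(A+Q)+\omega\,,\qquad0\le Q<b^{2nK},\quad Q\equiv Q_0\pmod\beta\,.
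\]
Here $\omega$ is the integer that makes $\sigma'\equiv\sigma\pmod\beta$ and that lies in $[0,\beta)$ if $p_0<Y/2$, and in $(-2\beta j-\beta,-2\beta j]$ otherwise.
It does not depend on~$Q$, and every such $\sigma'$ lies in the required range.

The orbit has the form
\[
x_h=Y\big(X+h(A+Q)\big)+p_h\,,\qquad\mbox{where}\quad p_{h+1}=p_h+\omega+s(x_h)\,.
\]
For $h\le T$, we have $x_h=O(B)$, thus $0\le s(x_h)\le2\beta j$.
The increments of $p_h$ hence all lie in $[0,3\beta j]$ if $p_0<Y/2$, and all in $[-3\beta j,0]$ otherwise.
As $Y\ge j^2$, it follows that $0\le p_h<Y$, and so
\begin{equation}\label{e:split}
s(x_h)=\mathbf s(Q)_h+s(p_h)\qquad(1\le h\le T)\,.
\end{equation}
Denote by $x^0_h$ and $p^0_h$ the values for $Q=Q_0$.
The number $X+h(A+Q_0)$ has $O(\sqrt j)$ digits besides its lowest~$2nK$.
By Proposition~\ref{p:adjust}(1), both $\mathbf s(Q_0)_h$ and $s(x^0_h)$ are therefore equal to $\beta nK+O(j^{2/3})$ for $1\le h\le T$.

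Next, we prescribe the digit sums $\widehat S_h$ and the last digits $\widehat p_h$ of the orbit for $P<h\le T$, by
\[
\widehat S_{P+1}:=s(x^0_{P+1})\,,\quad\widehat S_{P+i+1}:=\widehat S_{P+i}+w_i\,,\qquad
\widehat p_{P+1}:=p^0_{P+1}\,,\quad\widehat p_{h+1}:=\widehat p_h+\omega+\widehat S_h\,.
\]
Then $\widehat S_h=\beta nK+O(j^{2/3})$ lies in $[0,2\beta j]$, so that $0\le\widehat p_h<Y$ as before.
By~\eqref{e:cong} and the hypothesis on the~$w_i$, we have $\widehat S_h\equiv s(x^0_h)$, and thus $\widehat p_h\equiv p^0_h$, modulo~$\beta$.
In view of~\eqref{e:split}, the equations
\[
\beta z_h=\widehat S_h-s(\widehat p_h)-\mathbf s(Q_0)_h\qquad(P<h\le T)
\]
define integers $z_h=O(j^{2/3})$.

Apply Proposition~\ref{p:adjust}(3) with these $z_h$ and with $z_P=0$, and call the resulting values $Q_1$ and~$p^1_h$.
The entries of $\mathbf s(Q_1)-\mathbf s(Q_0)$ are multiples of $\beta$ of size $O(j^{2/3})$.
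Since $p^1_1=p^0_1$, the recursion for $p_h$ and \eqref{e:split} show that $p^0_{P+1}-p^1_{P+1}$ is also a multiple of $\beta$ of size $O(j^{2/3})$.

Apply Proposition~\ref{p:adjust}(3) once more, with the same $z_h$ for $h>P$ and with $\beta z_P=p^0_{P+1}-p^1_{P+1}$, to obtain~$Q$.
Because $\gamma_P=\beta\mathbf e_P$, the vectors $\mathbf s(Q)$ and $\mathbf s(Q_1)$ differ only in the coordinate~$P$.
Hence $p_h=p^1_h$ for $h\le P$, and $p_{P+1}=\widehat p_{P+1}$.
For $P<h\le T$, Proposition~\ref{p:adjust}(2) gives $\mathbf s(Q)_h=\widehat S_h-s(\widehat p_h)$.
By~\eqref{e:split} and induction, we conclude that $p_h=\widehat p_h$ and $s(x_h)=\widehat S_h$ for all these~$h$.
\end{proof}

Fix a cycle $\mathscr C$ and a word $w$ that is admissible for it.
Consider pairs $(\sigma,k)$ with $\sigma\ge1$, $k\ge k_0$ and $\sigma+\beta k\le2B$.
A \emph{passage} through $(\sigma,k)$ is a piece $x_0,\ldots,x_t$ of an $f_\sigma$-orbit with
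\[
0\le x_0<2B\qquad\mbox{and}\qquad x_{t-1}<b^k\le x_t\,.
\]
Its steps are at most~$2B$, so its \emph{exit} $x_t-b^k$ lies in $[0,2B)$.
Call a passage \emph{deficient} if its steps lie in $\mathscr C$ modulo~$\beta$ and $w$ does not occur in its second differences.
Let $E(\sigma,k)$ be the set of exits of deficient passages.

\begin{Lem}\label{l:round}
Let $j$ be large.
Suppose that $B/2\le\sigma<B$, $k\ge k_0$, $\sigma+\beta(k+1)\le2B$ and $E(\sigma,k)\ne\emptyset$.
Then there is a pair $(\tilde\sigma,\tilde k)$ with
\[
\sigma-3b^{\,j-\sqrt j}\le\tilde\sigma<\sigma\,,\qquad\tilde\sigma+\beta\tilde k=\sigma+\beta(k+1)\,,\qquad\#E(\tilde\sigma,\tilde k)<\#E(\sigma,k)\,.
\]
\end{Lem}

\begin{proof}
Let $x\in E(\sigma,k)$.
By~\eqref{e:cong}, the number $x+\sigma+1\equiv(b^k+x)+\sigma$ is congruent to twice the last step of a deficient passage, so it lies in $\mathscr C$ modulo~$\beta$.
The cycle $\mathscr C$ has at most $\beta$ elements.
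By adding a total of $\beta$ letters from $[0,\beta)$ at the two ends of~$w$, we can thus obtain an admissible word that starts in any chosen class of~$\mathscr C$.

Proposition~\ref{p:steer} therefore applies to $x$, $\sigma+1$ and one of these finitely many words.
It gives some $\sigma'\equiv\sigma+1\pmod\beta$, with $\sigma+1-3b^{\,j-\sqrt j}\le\sigma'\le\sigma$, such that $w$ occurs in the second differences of the first $T+2$ terms of the $f_{\sigma'}$-orbit of~$x$.
These terms are $O(B)$, hence less than~$b^k$.
Put
\[
k':=k+\frac{\sigma+1-\sigma'}\beta>k\,,\qquad\tilde\sigma:=\sigma'-1\,,\qquad\tilde k:=k'+1\,.
\]
The first two assertions of the lemma then hold.
By~\eqref{e:shift}, the map $f_{\tilde\sigma}$ is a translate of $f_\sigma$ on $[b^{k'}-b^k,b^{k'})$, since $\tilde\sigma+\beta(k'-k)=\sigma$.
It is a translate of $f_{\sigma'}$ on $[b^{k'},2b^{k'})$.

Consider a deficient passage through $(\tilde\sigma,\tilde k)$.
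It starts below $b^{k'}-b^k$ and its steps are at most~$2B$.
It therefore contains the translate by $b^{k'}-b^k$ of a passage through $(\sigma,k)$, which is deficient as well.
Hence it has a term $b^{k'}+x'$ with $x'\in E(\sigma,k)$, and its exit is determined by~$x'$.
The choice of $\sigma'$ excludes $x'=x$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:words}}]
A word that occurs infinitely often is admissible, by the congruences of Section~\ref{s:notation}.
Conversely, let $w$ be admissible and let $j$ be large.
Two passages that share a term have the same exit, so Proposition~\ref{p:bottleneck} gives
\[
F:=\#E(\sigma_0,k_0)\le\exp(O(\log^2j))\,.
\]
Starting from $(\sigma_0,k_0)$, apply Lemma~\ref{l:round} repeatedly.
After at most $F$ applications, $\sigma$ has decreased by at most $3Fb^{\,j-\sqrt j}=o(B)$, and $\sigma+\beta k$ has increased by at most $\beta F=o(B)$.
Both started at $B+O(j)$, so the bounds required by the lemma persist.
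We thus reach a pair $(\sigma,k)$ with $k\ge k_0$, $\sigma+\beta k\le2B$ and $E(\sigma,k)=\emptyset$.

Let $M=M(\sigma,k)$.
As $M\ge b^{k_0}$ and $j$ is large, we have $y_1\le M$, and all steps of $(y_m)$ beyond $M$ lie in $\mathscr C$ modulo~$\beta$.
By~\eqref{e:entry}, the sequence contains the translate by $M$ of a passage through $(\sigma,k)$.
This passage is not deficient, so $w$ occurs in its second differences.
Letting $j\to\infty$ gives infinitely many occurrences.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{c:residues}}]
Let $v$ be a word over $\mathbb Z/q\mathbb Z$.
A pair $(t_1,t_2)$ of residues and a word $w$ over $\mathbb Z/q\mathbb Z$ determine a word $t$ by $t_{i+2}=2t_{i+1}-t_i+w_i$.
For a given pair, any $w$ can be prolonged so that $t$ contains~$v$.
Prolonging once for each of the $q^2$ pairs gives a word $w$ that works for all of them.
Since $q$ and $\beta$ are coprime, $w$ lifts to an admissible word of integers, and Theorem~\ref{t:words} applies.
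\end{proof}

\section{Open questions}

The occurrences that we construct are extremely sparse, and Theorem~\ref{t:tails} does not show that $R_b(N)$ is bounded.
We leave the following problems.

\begin{itemize}
\item Prove that every decimal digitaddition sequence merges with one of those starting at $1$, $3$ and~$9$, or at least that $R_{10}(N)$ is bounded.

\item Decide whether the term $O(\log\log\log m)$ in Theorem~\ref{t:growth} can be replaced by~$O(1)$.

\item For $q$ coprime to $b-1$, prove that $(y_m)$ is uniformly distributed modulo~$q$.

\item For a given admissible integer~$d$, find the order of magnitude of $\#\{m\le N\mid d_m=d\}$.
\end{itemize}

\end{document}
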